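\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setenumerate[1]{label=(\roman*)}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\PT}{PT}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator{\Ls}{Ls}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
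\newcommand{\R}{\mathbb{R}}

\title{Solomon--Tits theorems via finite arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the Solomon--Tits theorem, the Tits building of a vector space has the homotopy type of a wedge of spheres. Kupers, Lemann, Malkiewich, Miller, and Sroka proved an analogue for collections of hyperplanes in Euclidean, hyperbolic, or spherical geometry, in which the top homology is a group of polytopes. We give a short proof that treats the three geometries together. For finitely many hyperplanes, their complex is equivalent to the geometry modulo the union of the hyperplanes, so it can be studied one chamber at a time. Compactness does the rest.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The non-zero proper subspaces of an $n$-dimensional vector space form a poset, and the Solomon--Tits theorem \cite{Sol} identifies its realisation, up to homotopy, with a wedge of $(n-2)$-spheres. Scissors congruence K-theory calls for variants in which the vector space is replaced by a Euclidean, hyperbolic, or spherical geometry \cite{Mal}. Kupers, Lemann, Malkiewich, Miller, and Sroka \cite{KLMMS} established such variants for restricted collections of subspaces.

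In this paper we give a simpler proof of their main result, Theorem~\ref{thm:B} below. We first recall the statements, keeping their notation and lettering, and then compare the proof with earlier work in Section~\ref{sec:earlier}.

\subsection{Tits complexes of a geometry}

Let $X$ be one of $E^n$, $H^n$, $S^n$, embedded in $\R^{n+1}$ as the hyperplane $x_0=1$, the upper sheet of the hyperboloid, or the unit sphere. A \emph{subspace} of $X$ is a non-empty intersection of $X$ with a linear subspace, so a $0$-dimensional subspace of $S^n$ is an antipodal pair. Fix a set $\cL$ of subspaces with $X\in\cL$, ordered by inclusion, and write $\cL^k$ for its members of dimension $k$. Let $G_\cL$ be any group of isometries preserving $\cL$; for $E^n$, affine transformations are also allowed.

\begin{definition}
The \emph{Tits complex} is $\T^\cL(X)=|\cL\setminus\{X\}|$. Its \emph{suspended} and \emph{polytopal} versions are
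\[
\ST^\cL(X)=|\cL|\big/\T^\cL(X)
\qquad\text{and}\qquad
\PT^\cL(X)=\Big(\hocolim_{U\in\cL}U\Big)\Big/\Big(\hocolim_{U\in\cL\setminus\{X\}}U\Big).
\]
\end{definition}

We use the Bousfield--Kan model \cite[Chapter XII]{BK}, so these homotopy colimits are glued from one copy of $\Delta^p\times U_0$ for each flag $U_0\subsetneq\dots\subsetneq U_p$. We assume $n\geq1$ throughout. (For $n=0$ one has $\ST^\cL(X)=S^0$ and $\PT^\cL(X)=X_+$, and the results are immediate if, as in \cite{KLMMS}, each point of $X$ counts as a polytope.)

\subsection{Statements of the Solomon--Tits theorems}

Call $\cL$ \emph{generated by points} if its members are exactly the spans of the non-empty finite subsets of $\cL^0$. The \emph{Lee--Szczarba group} $\Ls^\cL(X)$ is generated by the tuples $(x_0,\dots,x_n)$ in $\cL^0$, which $G_\cL$ permutes. The relations say that a tuple vanishes if it does not span $X$, and that $\sum_{i=0}^{n+1}(-1)^i(y_0,\dots,\widehat{y_i},\dots,y_{n+1})=0$.

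\begin{maintheorem}[\cite{KLMMS}]\label{thm:A}
Let $\cL$ be generated by points. Then $\ST^\cL(X)$ has the homotopy type of a wedge of $n$-spheres, and $\Ls^\cL(X)\cong\widetilde H_n(\ST^\cL(X))$ as $\Z[G_\cL]$-modules.
\end{maintheorem}

Call $\cL$ \emph{generated by hyperplanes} if its members are exactly the non-empty intersections of finite subsets of $\cL^{n-1}$, the empty subset giving $X$. A \emph{convex $\cL$-polytope} is a compact set with non-empty interior that is a finite intersection of closed half-spaces bounded by members of $\cL^{n-1}$. Finite unions of these are \emph{$\cL$-polytopes}.

The \emph{polytope group} $\Pt^\cL(X)$ has a generator $[P]$ for each $\cL$-polytope, and a relation $[P]=\sum_i[P_i]$ whenever $P$ is the union of finitely many $\cL$-polytopes $P_i$ with disjoint interiors. We orient $X$, write $\varepsilon\colon G_\cL\to\{\pm1\}$ for the orientation character, and set $g\cdot[P]=\varepsilon(g)[gP]$.

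\begin{definition}
A collection $\cL$ generated by hyperplanes is \emph{admissible} in the following cases:
\begin{enumerate}
\item $X=E^n$ and $\cL^0\neq\varnothing$;
\item $X=H^n$ and the interiors of some increasing sequence of convex $\cL$-polytopes cover $X$;
\item $X=S^n$ and no point lies on every member of $\cL^{n-1}$.
\end{enumerate}
\end{definition}

\begin{maintheorem}[\cite{KLMMS}]\label{thm:B}
Let $\cL$ be generated by hyperplanes and admissible. Then $\PT^\cL(X)$ has the homotopy type of a wedge of $n$-spheres, and
\[
\Pt^\cL(X)\cong\widetilde H_n(\PT^\cL(X))
\]
as $\Z[G_\cL]$-modules. For $X=E^n$ or $H^n$, moreover, $\T^\cL(X)$ has the homotopy type of a wedge of $(n-1)$-spheres.
\end{maintheorem}

Our isomorphism is the apartment map of \cite{KLMMS} (Proposition~\ref{prop:apartments}). The proof also shows that the isomorphism exists without the admissibility hypothesis (Proposition~\ref{prop:homology}).

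\begin{remark}
The action on $\Pt^\cL(X)$ is written in \cite{KLMMS} without the sign $\varepsilon(g)$, which does appear in \cite[Section 1]{Mal}. The sign is needed when $G_\cL$ does not preserve orientation. For instance, if $\cL^0$ consists of two points of $E^1$, the reflection exchanging them preserves the interval between them, but acts by $-1$ on $\widetilde H_1(\PT^\cL(E^1))\cong\Z$.
\end{remark}

For $X=S^n$, let $\cL^\perp$ consist of $S^n$ and the orthogonal complements of the proper members of $\cL$.

\begin{maincorollary}[\cite{KLMMS}]\label{cor:C}
Let $\cL$ be generated by hyperplanes and admissible in $S^n$. Then $\ST^\cL(S^n)$ has the homotopy type of a wedge of $n$-spheres, and $\Ls^{\cL^\perp}(S^n)\cong\widetilde H_n(\ST^\cL(S^n))$ as $\Z[G_\cL]$-modules.
\end{maincorollary}

\subsection{Connection to hyperplane arrangements and earlier work}\label{sec:earlier}

The only previous proof of Theorem~\ref{thm:B} known to us is that of \cite[Sections 3--5]{KLMMS}. It consists of three inductions on dimension: a Euclidean one, a local one used for $H^n$, and a spherical one. Each adds hyperplanes one at a time using Zorn's lemma, and compares an exact sequence of polytope groups with one of homology groups by means of apartment maps.

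We replace all three by one observation: the part of $\PT^\cL(X)$ coming from a finite set $\cA$ of hyperplanes is equivalent to $X/\bigcup\cA$, naturally in $\cA$. The $n$-cycles of this quotient are the linear combinations of compact chambers, which gives the polytope group. Admissibility serves only to push discs of dimension less than $n$ out of the chambers. No result of \cite{KLMMS} is used.

The ingredients are classical. The observation is an instance of the projection lemma, which goes back to Segal \cite{Seg} and Bousfield--Kan \cite{BK}, and which Ziegler--\v{Z}ivaljevi\'c \cite{ZZ} applied to arrangements. The same collapse appears in \cite[Section 5.3]{KLMMS} for the coordinate hyperplanes of $S^n$, where it starts the induction.

For finite $\cL$ in $E^n$, Theorem~\ref{thm:B} is essentially contained in work of Bj\"orner--Wachs \cite[Section 3]{BW}, who use shellability to show that the bounded chambers give a homology basis; see also \cite[Theorem 7.1]{Kho}. Khovanskii--Kiritchenko--Timorin \cite{KKT} relate scissors congruence for prescribed hyperplanes to functions on the chambers of finite arrangements. Detecting polytopes by local degrees is also familiar; compare \cite[Chapter 2]{Dup} and \cite[Section 6]{KLMMS}. Our contribution is to show that these ideas suffice for infinite collections and for all three geometries.

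\section{Generation by points}

In this section we prove the projection lemma, and deduce Theorem~\ref{thm:A} and Corollary~\ref{cor:C}. The deductions are the known ones (see \cite{LS}, \cite[Section 2.2]{Mal}, and \cite[Section 2]{KLMMS}). They are included for completeness and are not needed for Theorem~\ref{thm:B}.

\subsection{The projection lemma}

We use the following textbook facts; see \cite[Chapter 0 and Sections 4.1--4.2]{Hat} and \cite[Chapter 6]{May}.
\begin{enumerate}[label=(\alph*)]
\item\label{f:glue} A map between pushouts along cofibrations is a homotopy equivalence if it is one on each of the three spaces being glued.
\item\label{f:pair} A map of CW pairs that is a homotopy equivalence on both spaces is a homotopy equivalence of pairs. A subcomplex whose inclusion is a homotopy equivalence is a strong deformation retract.
\item\label{f:wedge} A $(d-1)$-connected CW pair has a $(d-1)$-connected quotient. A $(d-1)$-connected CW complex of dimension at most $d$ is equivalent to a (possibly empty) wedge of $d$-spheres.
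\end{enumerate}

\begin{lemma}[Projection lemma]\label{lem:projection}
Let $U\mapsto K_U$ be an order-preserving map from a poset $\cP$ to the subcomplexes of a CW complex $K$. Suppose that for each cell $e$ of $K$ the poset $\cP_e=\{U\mid e\subseteq K_U\}$ has a least element. Then the projection $\hocolim_{U\in\cP}K_U\to K$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
The homotopy colimit is the subcomplex $\bigcup_e|\cP_e|\times e$ of the CW product $|\cP|\times K$. Its part over the $k$-skeleton of $K$ is obtained from its part over the $(k-1)$-skeleton by attaching $|\cP_e|\times D^k$ along $|\cP_e|\times S^{k-1}$, for each $k$-cell $e$. Each $|\cP_e|$ is a cone, so by \ref{f:glue} and induction the projection is an equivalence over every skeleton. Compactness and Whitehead's theorem finish the proof.
\end{proof}

\subsection{Solomon--Tits for collections generated by points}

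\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $U\in\cL$, let $K_U$ be the realisation of the semi-simplicial set of all tuples in the non-empty set $\{x\in\cL^0\mid x\subseteq U\}$; it is contractible. Put $K=K_X$, and let $K'\subseteq K$ consist of the tuples that do not span $X$. The least member of $\cL$ containing a tuple is its span. Lemma~\ref{lem:projection} thus applies to $K$ and $K'$, and we get equivariant maps
\[
\ST^\cL(X)\overset{\simeq}\longleftarrow
\Big(\hocolim_{U\in\cL}K_U\Big)\Big/\Big(\hocolim_{U\in\cL\setminus\{X\}}K_U\Big)
\overset{\simeq}\longrightarrow K/K'.
\]
Since $K'$ contains the $(n-1)$-skeleton, $K/K'$ is $(n-1)$-connected, and its cellular chains present $\widetilde H_n(K/K')$ as $\Ls^\cL(X)$. As $\ST^\cL(X)$ has dimension at most $n$, \ref{f:wedge} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Orthogonal complement turns intersections into spans. By admissibility the normals of the hyperplanes span $S^n$, so $\cL^\perp$ is generated by points. The order-reversing bijection $U\mapsto U^\perp$ identifies $\T^\cL(S^n)$ equivariantly with $\T^{\cL^\perp}(S^n)$. Suspend and apply Theorem~\ref{thm:A}.
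\end{proof}

\section{Generation by hyperplanes}

In this section we prove Theorem~\ref{thm:B}. Let $\cL$ be generated by hyperplanes; we do not assume admissibility until Section~\ref{sec:proof}. Put
\[
Y=\hocolim_{U\in\cL}U,\qquad Y'=\hocolim_{U\in\cL\setminus\{X\}}U,
\]
so that $\PT^\cL(X)=Y/Y'$, and let $\pi\colon Y\to X$ be the projection.

\subsection{Reduction to finite arrangements}

An \emph{arrangement} is a finite subset $\cA\subseteq\cL^{n-1}$. Write $W_\cA\subseteq X$ for the union of its members. The \emph{chambers} of $\cA$ are the closures of the components of $X\setminus W_\cA$. A chamber $C$ is an intersection of half-spaces, one for each member of $\cA$, and $\partial C=C\cap W_\cA$. Let $\cL_\cA\subseteq\cL$ be the collection generated by $\cA$, let $Y_\cA\subseteq Y$ be the homotopy colimit over $\cL_\cA$, and put $Y'_\cA=Y_\cA\cap Y'$.

Given $\cA$, we make $X$ a CW complex by cutting it along $\cA$ and some auxiliary hyperplanes, which need not lie in $\cL$. In $S^n$ take the coordinate hyperplanes. In $E^n$ or $H^n$ take the hyperplanes spanned by the facets of any increasing sequence of compact convex polytopes whose interiors cover $X$. (For $H^n$, exhaust the open ball of the Klein model.) The resulting family is locally finite and cuts $X$ into compact convex polytopes, whose faces are our cells. The members of $\cL_\cA$ and the chambers of $\cA$ are subcomplexes.

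\begin{lemma}\label{lem:finite}\leavevmode
\begin{enumerate}
\item The pair $(Y,Y')$ is equivalent to a CW pair of dimension at most $n$, and each compact subset of $Y$ lies in some $Y_\cA$.
\item For each $\cA$, the map $\pi\colon(Y_\cA,Y'_\cA)\to(X,W_\cA)$ is a homotopy equivalence of pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We build $Y'$, and then $Y$, by attaching $\Delta^p\times U_0$ along $\partial\Delta^p\times U_0$ for flags $U_0\subsetneq\dots\subsetneq U_p$ of increasing length. Choosing any CW structure on each $U_0$, this amounts to attaching cells of dimension at most $p+\dim U_0\leq n$. Cellular approximation of the attaching maps gives the CW pair. A compact set meets only finitely many open cells, and the finitely many flags involved lie in a common $\cL_\cA$.

(ii) For a cell $e$ of $X$, the least member of $\cL_\cA$ containing $e$ is the intersection of the members of $\cA$ containing $e$. It is a proper subspace if $e\subseteq W_\cA$. So Lemma~\ref{lem:projection} applies to $X$ with the poset $\cL_\cA$, and to $W_\cA$ with the poset $\cL_\cA\setminus\{X\}$. Now use \ref{f:pair}.
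\end{proof}

\subsection{The polytope group as a homology group}

\begin{proposition}\label{prop:homology}
For every $\cL$ generated by hyperplanes, there is a $G_\cL$-equivariant isomorphism $\Phi\colon\Pt^\cL(X)\to\widetilde H_n(\PT^\cL(X))$.
\end{proposition}

\begin{proof}
The arrangements form a directed set under inclusion, and Lemma~\ref{lem:finite} gives
\begin{equation}\label{eq:colimit}
\widetilde H_n(\PT^\cL(X))\cong\colim_\cA H_n(Y_\cA,Y'_\cA)
\xrightarrow[\cong]{\ \pi_*\ }\colim_\cA H_n(X,W_\cA).
\end{equation}
As $X$ has dimension $n$, the group $H_n(X,W_\cA)$ consists of the cellular $n$-chains with boundary in $W_\cA$. Give each $n$-cell the orientation of $X$. Every $(n-1)$-cell then occurs in the boundary of exactly two $n$-cells, with opposite signs. So a chain has boundary in $W_\cA$ exactly when its coefficients agree across each $(n-1)$-cell not in $W_\cA$. This says that they are constant on each chamber, since any two $n$-cells of a chamber are joined by a path in its interior that avoids the $(n-2)$-skeleton. Chains are finite, so the constant is zero on non-compact chambers.

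Thus $H_n(X,W_\cA)$ is the group $F_\cA$ of functions $X\setminus W_\cA\to\Z$ freely generated by the indicator functions $1_C$ of the compact chambers. The value of a class at $x$ is its local degree, that is, its image in $H_n(X,X\setminus\{x\})=\Z$. Hence the identification does not depend on the cell structure, and enlarging $\cA$ corresponds to restricting functions.

Now consider the maps
\[
\Pt^\cL(X)\to\colim_\cA F_\cA,\quad[P]\mapsto1_P,
\qquad\qquad
\colim_\cA F_\cA\to\Pt^\cL(X),\quad1_C\mapsto[C].
\]
In the first, $\cA$ is taken to contain the hyperplanes defining $P$. It is well defined because a subdivision gives $1_P=\sum_i1_{P_i}$ away from the defining hyperplanes. The second is well defined because a compact chamber is subdivided by the chambers of any larger arrangement that it contains. The maps are mutually inverse, as $P$ is subdivided by the chambers it contains.

Together with \eqref{eq:colimit} this defines $\Phi$. It is equivariant because $\pi$ is, and because the local degree of $g_*z$ at $gx$ is $\varepsilon(g)$ times that of $z$ at $x$.
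\end{proof}

\subsection{Proof in all three geometries}\label{sec:proof}

\begin{proposition}\label{prop:connected}
If $\cL$ is admissible, then the pair $(Y,Y')$ is $(n-1)$-connected.
\end{proposition}

\begin{proof}
Let $\varphi\colon(D^k,S^{k-1})\to(Y,Y')$ be a map with $0\leq k<n$, and put $f=\pi\varphi$. By Lemma~\ref{lem:finite}(i), $\varphi$ lands in $Y_\cA$ for all sufficiently large $\cA$. By Lemma~\ref{lem:finite}(ii), it suffices to deform $f$ into $W_\cA$, relative to $S^{k-1}$, for one such $\cA$.

Admissibility lets us take $\cA$ non-empty. Every compact chamber $C$ is then an $n$-disc with boundary $\partial C$. Indeed, the geodesics from an interior point leave $C$ at a time depending continuously on their direction, and on the sphere they do so before reaching the antipode. So the union $V_\cA$ of $W_\cA$ and the compact chambers is obtained from $W_\cA$ by attaching $n$-cells. Since $k<n$, it is enough to deform $f$ into $V_\cA$.

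\emph{The spherical case.} Every chamber is compact, so $V_\cA=X$.

\emph{The hyperbolic case.} The compact set $f(D^k)$ lies in a convex $\cL$-polytope $P$. Add the hyperplanes defining $P$ to $\cA$. Then $f(D^k)\subseteq P\subseteq V_\cA$.

\emph{The Euclidean case.} Add to $\cA$ finitely many members of $\cL^{n-1}$ whose intersection is a point. Let $C=\{x\mid a_i(x)\geq0\text{ for all }i\}$ be a non-compact chamber, where the $a_i$ are affine functions defining the members of $\cA$. Being closed, convex, and unbounded, $C$ contains a ray, say with direction $v$. So $a_i(x+tv)=a_i(x)+tc_i$ with constants $c_i\geq0$. Some $c_i$ is positive, as no direction is parallel to every member of $\cA$. For $x\in C$ and $s\in[0,1]$, put
\[
h_s(x)=x-s\Big(\min_{c_i>0}\frac{a_i(x)}{c_i}\Big)v.
\]
Then $h_s(C)\subseteq C$, $h_0=\mathrm{id}$, and $h_1(C)\subseteq\partial C$. Also $h_s(\partial C)\subseteq\partial C$, because $a_i(x)=0$ implies $a_i(h_s(x))=0$. Hence $\partial C\hookrightarrow C$ is a homotopy equivalence, and by \ref{f:pair} there is a strong deformation retraction of $C$ onto $\partial C$. These retractions, one for each non-compact chamber, glue to a strong deformation retraction of $X$ onto $V_\cA$.
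\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:finite}(i), Proposition~\ref{prop:connected}, and \ref{f:wedge}, the space $\PT^\cL(X)=Y/Y'$ is equivalent to a wedge of $n$-spheres. Proposition~\ref{prop:homology} identifies its homology.

In $E^n$ and $H^n$ all subspaces are contractible, so $Y\simeq|\cL|\simeq\ast$ and $Y'\simeq\T^\cL(X)$. Proposition~\ref{prop:connected} then says that $\T^\cL(X)$ is $(n-2)$-connected. Its dimension is at most $n-1$, so \ref{f:wedge} applies again.
\end{proof}

\begin{remark}
For $S^n$ we used only that $\cL$ contains a hyperplane. The proof therefore also covers the non-admissible spherical collections treated by a separate suspension argument in \cite[Section 5.4]{KLMMS}.
\end{remark}

\subsection{Comparison with apartment classes}

Apartments played no role above, but we can check that $\Phi$ is the map they define. We recall the construction from \cite[Sections 3.2 and 5.2]{KLMMS}. Let $P$ be a convex $\cL$-polytope, contained in an open hemisphere if $X=S^n$. For each non-empty face $F$ of $P$, including $P$ itself, $\spa F$ is an intersection of hyperplanes defining $P$, and so lies in $\cL$. The spaces
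\[
N(F)=\hocolim_{U\in\cL,\ U\subseteq\spa F}(U\cap F)\ \subseteq\ Y
\]
increase with $F$, and $N(F)\simeq F\simeq\ast$ since the indexing poset has a greatest element. Extending face by face, we obtain a map $\alpha\colon(P,\partial P)\to(Y,Y')$ with $\alpha(F)\subseteq N(F)$ for all $F$. The \emph{apartment class} of $P$ is the image of the fundamental class of $(P,\partial P)$ under any such $\alpha$.

For $E^n$ and $H^n$, the class is defined in \cite{KLMMS} in the equivalent space $\ST^\cL(X)$, using any map $P\to|\cL|$ that takes each face $F$ into the subcomplex of subspaces of $\spa F$. The composite of $\alpha$ with $Y\to|\cL|$ is such a map, so the definitions agree.

\begin{proposition}\label{prop:apartments}
The apartment class of $P$ is $\Phi[P]$.
\end{proposition}

\begin{proof}
Choose $\cA$ containing the hyperplanes defining $P$, and large enough that $\alpha(P)\subseteq Y_\cA$. The map $\pi\alpha$ sends each face of $P$ into itself. It is therefore homotopic along geodesics to the inclusion $(P,\partial P)\to(X,W_\cA)$, whose local degree function is $1_P$.
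\end{proof}

\end{document}
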